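\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
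\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cp}{char}

\title[The two-variable signed main conjecture]{The two-variable signed main conjecture for CM elliptic curves at inert and ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05, 11R23; Secondary 11G40, 11S25}

\begin{document}

\begin{abstract}
Pollack and Rubin proved the plus/minus main conjecture for a CM elliptic curve over the cyclotomic $\Z_p$-extension, when $p$ is inert in the CM field $K$ and the reduction is good. We prove a plus/minus main conjecture in two variables, in a neighborhood of every $\Z_p$-extension of $K$. The prime $p$ may be inert or ramified and the reduction may be good or bad, provided $p\nmid\#\OO_K^\times$. The coefficient rings consist of functions near the boundary of weight space, and we show that the two-variable Iwasawa algebra cannot be used in their place. We also prove that both signed $\mu$-invariants vanish for all but finitely many $\Z_p$-extensions of $K$.
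\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over an imaginary quadratic field $K$, with complex multiplication by $\OO_K$, and let $K_\infty$ be the $\Z_p^2$-extension of $K$. When $p$ splits in $K$, a two-variable $p$-adic $L$-function interpolates the twists of the $L$-value of $E$ by the characters of $\Gamma=\Gal(K_\infty/K)$. Rubin's main conjecture \cite{Ru2} identifies it with a characteristic power series of the dual Selmer group.

When $p$ does not split, $E$ has potentially supersingular reduction and the dual Selmer group has rank one. To obtain torsion modules one imposes signed local conditions at $p$. This has been done along two of the $\Z_p$-extensions of $K$.
\begin{itemize}
\item In the cyclotomic tower, for $E$ over $\Q$ with good reduction at $p>2$, Pollack \cite{Po} constructed the signed $L$-functions and Kobayashi \cite{Ko} the signed Selmer groups. Pollack and Rubin \cite{PR} proved the main conjecture. See \cite{Le} for CM modular forms, and \cite{BSTW}, \cite{CLW} for curves without complex multiplication.
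\item Forr\'as and Lei \cite{FL} consider the cyclotomic tower for certain curves with additive reduction at an inert prime. They ask what happens at a ramified prime.
\item In the anticyclotomic tower the theory is due to Rubin \cite{Ru1}, Agboola and Howard \cite{AH}, and Burungale, Kobayashi and Ota \cite{BKO} for inert $p$. For ramified $p$ it is due to Burungale, Kobayashi, Nakamura and Ota \cite{BKNO}.
\end{itemize}

Here we treat all the $\Z_p$-extensions of $K$, in two-variable families, at inert and ramified primes alike. Let $L$ be the completion of $K$ at $p$, with ring of integers $\OO$ and uniformizer $\pi$, and put $\Lambda=\OO[[\Gamma]]$. Choose any basis $\gamma,\gamma'$ of $\Gamma$ and put $X=\gamma-1$, $Y=\gamma'-1$. For an integer $c\ge1$ let
\[
\RR=\Lambda[\pi/X^c,\,Y/X^c]^{\wedge}[1/X],
\]
where the completion is $X$-adic. A nontrivial character $\chi$ of $\Gamma$ of finite order is a \emph{point} of $\RR$ if $\chi(X)^c$ divides $\pi$ and $\chi(Y)$. Writing $\chi(\gamma)=\zeta_{p^n}^{\,j}$ with $p\nmid j$, for a fixed compatible system of primitive roots of unity $\zeta_{p^n}$, we define its \emph{sign} by
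\[
\eps(\chi)=(-1)^n\quad\text{if $p$ is inert},\qquad
\eps(\chi)=\Bigl(\frac jp\Bigr)\quad\text{if $p$ is ramified}.
\]
In both cases this is the value at $j/p^n$ of the quadratic character of $L/\Q_p$. Let $T=T_p(E)$, and let $\psi$ and $\Omega$ be the Hecke character and the period of $E$.

\begin{maintheorem}
Suppose that $p$ does not split in $K$ and does not divide $\#\OO_K^\times$. For every basis $\gamma,\gamma'$, every sufficiently large $c$, and $\eps=\pm$, the following hold.
\begin{enumerate}
\item[(i)] There is a unique decomposition $H^1(L,T\otimes\RR)=N^+\oplus N^-$ into free modules of rank one such that, at every point $\chi$, the module $N^{\eps(\chi)}$ specializes to the line spanned by the local points of $E$.
\item[(ii)] If $d^\eps$ is a basis of $N^\eps$, there is a unique $\LL^\eps\in\RR$ such that
\[
\chi(\LL^\eps)=\log_\chi(d^\eps)\,\frac{L(\bar\psi\chi^{-1},1)}{\Omega}
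\]
at every point of sign $\eps$. The local resolvent $\log_\chi(d^\eps)$ is nonzero.
\item[(iii)] The dual Selmer module $S^\eps$ defined by $N^\eps$ is a torsion $\RR$-module, and
\[
\cp_\RR(S^\eps)=\Fitt_\RR(S^\eps)=\LL^\eps\RR .
\]
\item[(iv)] $\LL^\eps$ is not divisible by $\pi$. Both signed $\mu$-invariants of $E$ vanish for all but finitely many $\Z_p$-extensions of $K$.
\end{enumerate}
\end{maintheorem}

The resolvent is defined in Section~\ref{setup} and the Selmer module in Definition~\ref{seldef}. Finitely many of the rings $\RR$ account for all the $\Z_p$-extensions of $K$, and for all but finitely many characters of finite order. The passage from $\Lambda$ to a larger ring is necessary: no nonzero class over $\Lambda$ has the property in (i) (Corollary~\ref{sharp}). In the setting of \cite{PR} our objects restrict on the cyclotomic line to those of Kobayashi and Pollack (Remark~\ref{compare}).

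We do not treat $p=2$, or $p=3$ when $K=\Q(\sqrt{-3})$. Nor do we determine the exceptional set in (iv). In particular we do not prove that the cyclotomic $\mu$-invariants vanish. For curves over $\Q$ and large $p$ that question is addressed in \cite{Gr}.

As in \cite{PR}, the global input is Rubin's main conjecture together with the explicit reciprocity law, and (ii) and (iii) follow from these once (i) and (iv) are known. The work lies in three steps.
\begin{enumerate}
\item[(a)] The field of norms of any of our towers contains an element $y$ that behaves, modulo $p$-th powers, like a system of $p$-power roots of unity. This lets us estimate $\gamma-1$ as Cherbonnier and Colmez \cite{CC} do in the cyclotomic tower.
\item[(b)] We resolve $\RR$ by period rings of the kind used by Fargues and Fontaine \cite{FF}. By (a) and Tate's trace argument \cite{Ta}, the cohomology of the resolution is concentrated on two disjoint loci. This gives (i).
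\item[(c)] The elliptic unit is nonzero modulo $\pi$, by the method of Sinnott \cite{Si}, which Gillard \cite{Gi} and Schneps \cite{Sc} applied at split primes. An estimate for the Cartier operator then shows that both of its signed components are nonzero. This gives (iv).
\end{enumerate}
Rings like $\RR$ occur in the work of Andreatta, Iovita and Pilloni \cite{AIP}. Cyclotomic $p$-adic $L$-functions defined only near the boundary of weight space were constructed by Rodrigues Jacinto \cite{RJ}.

Section~\ref{setup} fixes notation and Section~\ref{global} collects the global input. Step (a) is Section~\ref{norms}, step (b) occupies Sections~\ref{periods} and~\ref{signs}, and step (c) is Section~\ref{modp}. The theorem is assembled in Section~\ref{main}. Section~\ref{appl} draws consequences for Selmer groups over finite layers and over $\Z_p$-extensions.

\section{The setup}\label{setup}

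We keep the notation and hypotheses of the introduction, and fix embeddings of $\bar\Q$ in $\mathbf C$ and in $\bar L$. Let $\pp$ be the prime of $K$ above $p$, let $k$ be its residue field, of order $q=p^f$, and let $G=\Gal(\bar L/L)$. A subscript $p$ on a subfield of $\bar\Q$ denotes its compositum with $L$. The field $K$ has class number one. So if $f=1$, then $K=\Q(\sqrt{-p})$ with $p\ge7$, and $L$ is the quadratic subfield of $\Q_p(\bmu_p)$.

Let $\rho:G_K\to\OO^\times$ give the action on $T$, let $\bar\rho$ be its reduction, and put $\KK=K(E[p^\infty])$. By the theory of complex multiplication, $E/L$ is the twist by a character $G\to\OO_K^\times$ of a curve $E'$ with good supersingular reduction. The formal group of $E'$ is a Lubin--Tate group for a generator of $\pp$, which we take as $\pi$. It follows that $\pp$ is totally ramified in $K_\infty$ and that $[\KK:K_\infty]$ is prime to $p$. We write $\Gal(\KK_p/L)=\Delta\times\Gamma$. Since $q-1>\#\OO_K^\times$, the character $\bar\rho$ is ramified at $\pp$.

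If $D$ is a $\Lambda$-module, $\sigma\in G_K$ acts on $T\otimes_\OO D$ by $\rho(\sigma)[\sigma]$, where $[\sigma]$ is the image of $\sigma$ in $\Gamma$. Put
\[
H=H^1(G,T\otimes\Lambda),\qquad U=\Hom_\Lambda(H,\Lambda).
\]
A subscript $D$ denotes $\otimes_\Lambda D$. We call $D$ \emph{discrete} if it is a union of finite modules, and we write ${}^\vee$ for the continuous $\OO$-linear dual with values in $L/\OO$.

\begin{lemma}\label{free}
$H$ is free of rank two, and $H^1(G,T\otimes D)=H_D$ for every discrete $D$.
\end{lemma}

\begin{proof}
The module $T/\pi T\cong E[\pp]$ is its own Cartier dual and has no invariants. So its $H^0$ and $H^2$ vanish, and its $H^1$ has dimension two over $k$ by the Euler characteristic formula. Hence $D\mapsto H^1(G,T\otimes D)$ is exact on finite modules. It also commutes with direct limits, and the lemma follows.
\end{proof}

Taking $D=\Lambda^\vee$ and using Shapiro's lemma, we obtain a perfect pairing
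\[
\langle\ ,\ \rangle:H^1(K_{\infty,p},E[p^\infty])\times U\to L/\OO .
\]
Let $D$ be discrete and let $\ell:D\to L/\OO$ be $\OO$-linear. By functoriality in $D$,
\begin{equation}\label{pair}
\ell(u(z))=\langle\ell\circ z,u\rangle\qquad(z\in H_D,\ u\in U),
\end{equation}
where on the right $z$ is first restricted to $K_{\infty,p}$.

Fix an invariant differential on $E$, with period lattice $\Omega\OO_K$ and logarithm $\lambda_E$. Let $F$ be a finite extension of $K$ in $K_\infty$, and let $\chi$ be a character of $\Gal(F/K)$. A point $x\in E(F_p)$ has a Kummer class in $H^1(F_p,T)=H_{\OO[\Gal(F/K)]}$. Let $x_\chi$ be its image in $H_{L(\chi)}$. By the normal basis theorem the $x_\chi$ span a line $H^1_f(\chi)$, and
\[
\log_\chi(x_\chi)=\sum_{\sigma\in\Gal(F/K)}\chi(\sigma)\lambda_E(x^\sigma)
\]
defines an injective $L(\chi)$-linear map $\log_\chi:H^1_f(\chi)\to\bar L$.

\begin{definition}
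An \emph{admissible ring} is a ring $R=R^+[1/X]$, where $R^+$ is an $X$-adically complete $\Lambda$-algebra without $X$-torsion in which $X^c$ divides $\pi$ and $Y$.
\end{definition}

The ring $\RR$ is admissible and maps to every admissible ring. Applying Lemma~\ref{free} to $R^+/X^n$ and passing to the limit gives $H^1(G,T\otimes R)=H_R$ in continuous cohomology. If $\chi$ is a point of $\RR$, then $L(\chi)$ is admissible, with uniformizer $X$ and residue field $k$.

For $b\in p^c\Z_p$ let $F^b_\infty$ be the $\Z_p$-extension of $K$ fixed by $\gamma'\gamma^{-b}$. Its Iwasawa algebra is $\OO[[X]]$, with $Y$ acting as $(1+X)^b-1\in(p,X^c)$. Hence
\[
\RR^b=\OO[[X]][\pi/X^c]^\wedge[1/X],
\]
with this action of $Y$, is admissible. The characters of $\Gal(F^b_\infty/K)$ of large order are points of $\RR$ and of $\RR^b$, and both signs occur among them. The $F_\infty^b$ form an open subset of the compact space $\mathbf P^1(\Z_p)$ of all $\Z_p$-extensions of $K$. This proves the covering statement made after the theorem.

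\begin{lemma}\label{rings}
\begin{enumerate}
\item[(i)] $\RR$ is a regular unique factorization domain.
\item[(ii)] If $r\in\RR$ is not divisible by $\pi$, the same is true of its image in $\RR^b$ for all but finitely many $b$.
\item[(iii)] If $r\in\RR^b$ is exactly divisible by $\pi^\mu$, then $\ord_\pi\chi(r)\to\mu$ as the order of $\chi$ tends to infinity.
\item[(iv)] An element of $\RR$ or $\RR^b$ that vanishes at all points of one sign is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X^c,\pi,Y$ is a regular sequence, $\RR^+/X$ is a polynomial ring over $k$ in two variables. So the complete noetherian ring $\RR^+$ is a regular domain with trivial Picard group, which gives (i). The same argument applies to $\RR^b$.

The ring $\RR/\pi$ is the Tate algebra over $k((X))$ in the variable $Y/X^c$. The maps to $\RR^b/\pi=k((X))$ are evaluations at distinct points, and a nonzero element has finitely many zeros. This is (ii).

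For (iii), write $r=\pi^\mu(X^\lambda r_0+\pi r_1)$ with $\lambda\in\Z$, $r_0\in\OO[[X]]^\times$ and $r_1\in\RR^b$, and note that $\ord_\pi\chi(X)\to0$. Part (iv) follows from (ii) and (iii) after dividing by a power of $\pi$.
\end{proof}

\section{Elliptic units and the Selmer modules}\label{global}

Let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $p$ and the bad primes. At a bad prime $v\nmid p$, inertia acts on $T$ through a nontrivial subgroup of $\OO_K^\times$, so $T\otimes D$ has no local cohomology at $v$. Put
\[
\XX=H^1(G_\Sigma,T\otimes\Lambda^\vee)^\vee,
\]
and let $\alpha:U\to\XX$ be dual to localization at $p$.

Class field theory identifies $U$ and $\XX$ with the $\bar\rho$-components, twisted by $\rho^{-1}$, of two classical modules. These are the norm-compatible semilocal units of $\KK$, and the Galois group of the maximal abelian $p$-extension of $\KK$ unramified outside $p$. The kernel and cokernel of $\alpha$ come in the same way from the global units and the class groups.

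\begin{theorem}[Rubin, Coates--Wiles, Wiles, Kato]\label{known}
The elliptic units generate a free submodule $\Lambda\xi\subset\ker\alpha$ of rank one.
\begin{enumerate}
\item[(i)] The modules $\ker\alpha/\Lambda\xi$ and $\operatorname{coker}\alpha$ are finitely generated and torsion, with the same characteristic ideal.
\item[(ii)] The generator $\xi$ can be chosen so that for every $\chi$ of finite order and every $z\in H^1_f(\chi)$,
\[
\xi(z)=\log_\chi(z)\,L(\bar\psi\chi^{-1},1)/\Omega .
\]
\end{enumerate}
Here the $L$-function is taken without its Euler factor at $\pp$.
\end{theorem}

\begin{proof}
The freeness and (i) are Theorems 7.7 and 4.1(ii) of \cite{Ru2}. They apply because $p\nmid\#\OO_K^\times$, $p\nmid[\KK:K_\infty]$, and $\bar\rho$ is neither trivial nor cyclotomic on the decomposition group at $\pp$. Part (ii) is the explicit reciprocity law of \cite{CW} and \cite{Wi}. See \cite[Theorem 5.1]{PR} for good reduction and \cite[Proposition 15.9]{Ka} in general. We follow the latter in writing $\bar\psi$.
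\end{proof}

Fix an isomorphism $\bigwedge^2H\cong\Lambda$. It gives an isomorphism $H\to U$, $h\mapsto h^*=h\wedge(\cdot)$.

\begin{definition}\label{seldef}
Let $R$ be any $\Lambda$-algebra, and let $N\subset H_R$ be a submodule with $N\wedge N=0$. The \emph{dual Selmer module} defined by $N$ is
\[
S(N)=\XX_R/\alpha(N^*).
\]
\end{definition}

If $N$ is a direct summand of rank one, then $N^*$ is its annihilator in $U_R$. Theorem 4.3 of \cite{PR} expresses the duals of Kobayashi's Selmer groups in exactly this form.

\begin{proposition}\label{fitting}
For $R$ and $N$ as above, $\Fitt_R S(N)=\xi(N)$. If $N$ is cyclic, then $S(N)$ is presented by a square matrix.
\end{proposition}

\begin{proof}
The cohomology $H^*(G_\Sigma,T/\pi T)$ lies in degrees $1$ and $2$, of dimensions $r+1$ and $r$ for some $r$. The perfect complex $R\Gamma(G_\Sigma,T\otimes\Lambda)$ is therefore represented by free modules of these ranks. Dualizing gives a presentation $\Lambda^r\to\Lambda^{r+1}\to\XX\to0$.

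Lift $h\mapsto\alpha(h^*)$ to a linear map $H\to\Lambda^{r+1}$. Let $D(h)$ be the determinant formed from the $r$ relations and the image of $h$. Both $D$ and $\xi$ kill the element $h_0$ with $h_0^*=\xi$, so $D=a\xi$ with $a$ in the fraction field of $\Lambda$. Choose $h$ with $\xi(h)\ne0$. Then $\Lambda h^*\cap\ker\alpha=0$, so the sequence
\[
0\to\ker\alpha/\Lambda\xi\to U/(\Lambda\xi+\Lambda h^*)\to\XX/\Lambda\alpha(h^*)\to\operatorname{coker}\alpha\to0
\]
is exact. The characteristic ideals of the middle terms are generated by $\xi(h)$ and $D(h)$. By Theorem~\ref{known}(i), $a$ is a unit.

Now $S(N)$ is presented by the $r$ relations together with the images of the elements of $N$. A maximal minor that uses two elements $h,h'\in N$ is a multiple of $h\wedge h'=0$. The other maximal minors are the $D(h)$ with $h\in N$.
\end{proof}

\section{The field of norms}\label{norms}

Let $C^\flat$ be the tilt of the completion of $\bar L$, with valuation $v$. For $m\ge0$ let $L_m\subset\KK_p$ be the fixed field of $\gamma'^{\,p^m}$. It contains $\bmu_p$, and $\Gal(L_0/L)=\Delta\times\gamma^{\Z_p}$.

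We use the following facts from \cite{Wb}. The fields of norms of the $L_m$ form a tower $M=M_0\subset M_1\subset\cdots$ of local fields in $C^\flat$. Each $M_m/M$ is totally ramified and cyclic of degree $p^m$. The group $\Gal(L_m/L)$ acts continuously and faithfully on $M_m$. The separable closure of $M_m$ is dense in $C^\flat$ and has Galois group $\Gal(\bar L/L_m)$.

If $z$ is a uniformizer of $M_m$, we define the order of a differential form by $o_m(x\,dz/z)=v(x)$.

\begin{lemma}\label{y}
There is $y\in M^\times$, not a $p$-th power, such that $\sigma y\in y^{\omega(\sigma)}M^{\times p}$ for all $\sigma\in G$. Here $\omega$ is the cyclotomic character modulo $p$.
\end{lemma}

\begin{proof}
By Kummer theory, $M^\times/M^{\times p}$ is the Iwasawa cohomology group $H^1(L',\bmu_p\otimes\F_p[[X]])$, where $L'\subset L_0$ is the fixed field of $\gamma$. The corresponding $H^0$ is zero. So the connecting map for multiplication by $X$ embeds $\bmu_p$ equivariantly in this group.
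\end{proof}

Put $\eta=dy/y$ and $w_n=\gamma^{p^n}y/y-1\in M^p$. Then $M_m=\bigoplus_{j=0}^{p-1}y^jM_m^p$, and each summand is stable under $\gamma$. We say that an additive operator $\nu$ has \emph{gain $>a$} if there is $a'>a$ with $v(\nu x)\ge v(x)+a'$ for all $x$.

\begin{lemma}\label{estimate}
Fix $m$. For $n$ sufficiently large, $g=\gamma^{p^n}$ has the following properties.
\begin{enumerate}
\item[(i)] $0<v(w_n)<\infty$, and $g-1$ has gain $>v(w_n)$ on $M_m^p$.
\item[(ii)] For $1\le j\le p-1$, the operator $g-1-jw_n$ has gain $>v(w_n)$ on $y^jM_m^p$.
\item[(iii)] $v(w_{n+1}/w_n^p-1)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a uniformizer of $M_m$ and put $i=v(gz/z-1)$. This is finite and tends to infinity with $n$. We have $v((g-1)x)\ge v(x)+i$ on $M_m$, and hence $v((g-1)x)\ge v(x)+pi$ on $M_m^p$.

By Taylor's formula, $w_n$ differs from $(gz-z)\,\eta/dz$ by an element of valuation at least $2i$. Once $i>o_m(\eta)$ we get $v(w_n)=i+o_m(\eta)<2i$, which proves (i). For $x\in M_m^p$,
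\[
(g-1-jw_n)(y^jx)=\bigl((1+w_n)^j-1-jw_n\bigr)y^jx+(1+w_n)^jy^j(g-1)x,
\]
which proves (ii). Finally $w_{n+1}y=(g-1)^py$, and applying (ii) $p$ times gives (iii).
\end{proof}

Fix $n_0$ such that the lemma holds for $m=0$ and all $n\ge n_0$. Put $Q=p^{n_0}$, $w=w_{n_0}$ and $\varpi=w^{1/Q}$, and normalize $v$ by $v(\varpi)=1$. Write $x\sim x'$ when $v(x/x'-1)>0$. Lemmas~\ref{y} and~\ref{estimate} give
\begin{equation}\label{varpi}
w_n\sim\varpi^{p^n}\quad(n\ge n_0),\qquad \sigma\varpi\sim\omega(\sigma)\varpi\quad(\sigma\in G).
\end{equation}

\section{The period rings}\label{periods}

Let $R$ be admissible. Let $W=W(\OO_{C^\flat})\otimes_{W(k)}\OO$, with Teichm\"uller map $x\mapsto[x]$ and $\OO$-linear $q$-Frobenius $\varphi$. For an interval $J=[a,b]\subset(0,\infty)$ put
\[
v_J(x)=\min\{v(x)/a,\ v(x)/b\}.
\]
Let $W_{J,t}\subset W[1/[\varpi]]$ be the $W$-module generated by the $[x]$ with $v_J(x)\ge t$. Define the ring
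\[
A_J=\sum_{n\in\Z}W_{J,-n}\otimes_\OO X^nR^+\ \subset\ W[1/[\varpi]]\otimes_\OO R .
\]
We write $A_a$ for $A_{[a,a]}$. The group $G$ acts on $A_J$ through $W$, with open stabilizers modulo each power of $X$. It acts on $T\otimes A_J$ by $\rho(\sigma)[\sigma]\otimes\sigma$. The map $\varphi$ gives isomorphisms $A_J\cong A_{qJ}$.

These rings have a model in characteristic $p$. For an additive subgroup $P\subset C^\flat$, let $B_J(P)$ be the set of finite sums $\sum x_nX^n$, with $x_n\in P$, whose \emph{weight} $\min_n(v_J(x_n)+n)$ is at least $0$. Put $B_J=B_J(C^\flat)$. We regard $B_J/X^N$ as a $\Lambda$-algebra in which $\pi=Y=0$, and let $G$ act on $T\otimes B_J/X^N$ by the same formula. Thus $\gamma$ acts on $T\otimes B_J(P)$, for $P$ a $\gamma$-stable subgroup of the perfect closure of $M_m$, by
\[
\tilde\gamma=(1+X)\gamma .
\]

\begin{lemma}\label{model}
There is an isomorphism $(B_J/X^c)\otimes_k(R^+/X)\cong A_J/X^c$ that is $G$-equivariant after tensoring with $T$, where $G$ acts trivially on $R^+/X$. It is compatible with $\varphi$ and with shrinking $J$, and it takes multiplication by $xX^n\in B_J$ to multiplication by $[x]X^n$.
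\end{lemma}

\begin{proof}
Lift a $k$-basis of $R^+/X$ to elements $r_i\in R^+$, and send $xX^n\otimes r_i$ to $[x]X^nr_i$. Since $W_{J,t}/\pi$ is the ideal $\{v_J\ge t\}$ and $X^c$ divides $\pi$, this map is additive modulo $X^c$. It is equivariant because $X^c$ also divides $Y$. The other compatibilities are clear.

Neither $B_J$ nor $A_J$ has $X$-torsion, so it is enough to check bijectivity modulo $X$. Surjectivity is clear. Injectivity follows from this claim: if an element of $XA_J$ lies in $W[1/[\varpi]]\otimes X^nR^+$, then its coefficient of $X^n$ in $C^\flat\otimes R^+/X$ lies in $\{v_J\ge1-n\}\otimes R^+/X$.

To prove the claim, write the element as $\sum_{l\ge l_0}a_lX^l$ with $a_l\in W_{J,1-l}\otimes R^+$. If $l_0<n$, then $a_{l_0}$ vanishes in $C^\flat\otimes R^+/X$. So it lies in $W_{J,1-l_0}\otimes XR^+$, and its term can be absorbed into the next one. Repeating this we reach $l_0=n$.
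\end{proof}

Call $h\in A_J$ \emph{quasi-invariant} if $\sigma h-h$ is nilpotent modulo $X$ for every $\sigma\in G$. In that case $G$ acts on the $X$-adic completion $\hat A$ of $A=A_J[1/h]$, and we put
\[
\HH^i(A)=H^i(G,T\otimes\hat A[1/X]).
\]
A sequence of such modules that is short exact modulo $X$ is short exact modulo every $X^N$. It therefore gives a long exact sequence for $\HH^*$. In particular, if $h_1,h_2$ are quasi-invariant and generate the unit ideal modulo $X$, we have a Mayer--Vietoris sequence
\begin{equation}\label{mv}
\cdots\to\HH^i(A)\to\HH^i(A[1/h_1])\oplus\HH^i(A[1/h_2])\to\HH^i(A[1/h_1h_2])\to\cdots .
\end{equation}

For $0\le i<f$ put $J_i=[p^{i-1},p^i]$.

\begin{lemma}\label{resolution}
The sequence
\[
0\to R^+\to\bigoplus_{i<f}A_{J_i}\to\bigoplus_{i<f}A_{p^i}\to0
\]
is exact modulo $X$. The last map is $a_0\mapsto a_0-\varphi a_0$ if $f=1$, and $(a_0,a_1)\mapsto(a_0-a_1,\,a_1-\varphi a_0)$ if $f=2$.
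\end{lemma}

\begin{proof}
By Lemma~\ref{model} it is enough to prove exactness of the same sequence with $k[X]$ and $B$ in place of $R^+$ and $A$. Consider the coefficient of $X^{-t}$. The kernel is $k$ if $t\le0$ and zero if $t>0$, as required.

For surjectivity, note that $x-x^q=x'$ has a solution with $v(x)=v(x')$ if $v(x')>0$, and with $v(x)\ge v(x')/q$ otherwise. This settles $f=1$. For $f=2$ we are given $(x',x'')$ with $v(x')\ge t$ and $v(x'')\ge pt$. Solve $x_0-x_0^q=x'+x''$ in this way, and put $x_1=x_0-x'=x''+x_0^q$. If $t>0$, then $v(x_0)\ge t$ and $v(x_1)\ge pt$. If $t\le0$, then $v(x_0)\ge t/p$ and $v(x_1)\ge t$. These are the bounds needed.
\end{proof}

In $A_{J_i}$ define
\[
s_i=[\varpi^{p^i}]/X,\qquad s_i'=X/[\varpi^{p^{i-1}}],\qquad h_i=s_i^{p-1}+s_i'^{\,p-1}.
\]
By \eqref{varpi}, both summands of $h_i$ are quasi-invariant. The product $s_is_i'$ is nilpotent modulo $X$. From the definitions, $A_{J_i}[1/s_i]=A_{p^i}$ and $A_{J_i}[1/s'_i]=A_{p^{i-1}}$. The next proposition is the heart of step (b).

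\begin{proposition}\label{vanish}
Suppose $c$ is sufficiently large, in terms of $E,p,\gamma,\gamma'$ only. Then
\[
\HH^*\bigl(A_{J_i}[1/(1-h_i)h']\bigr)=0
\]
for every admissible $R$, every $i<f$, and every quasi-invariant $h'$.
\end{proposition}

\begin{proof}
We treat $i=0$ and write $J=[1/p,1]$ and $h=h_0$. The case $i=1$ is obtained by replacing $M,y,w$ by their $p$-th powers. Call a module \emph{bounded} if it is killed by a power of $X$ independent of $c$ and $R$.

It suffices to show that the groups $H^*(G,T\otimes A_J[1/(1-h)]/X^c)$ are bounded, say by $X^\delta$. Indeed, some $p$-power of $h'$ is invariant modulo $X^c$, so the bound survives inverting $h'$. An integral cocycle $z$ then satisfies $X^\delta z=\partial a+X^cz'$ with $a$ integral and $z'$ another integral cocycle. If $c>\delta$, iterating this shows that $z$ is a coboundary after inverting $X$.

By Lemma~\ref{model} we may replace $A_J$ by $B_J$. Let $M'$ be the perfect closure of $M$, with maximal ideal $\mathfrak m$. For every finite extension of $M'$, the trace of the ring of integers contains $\mathfrak m$. Tate's argument \cite[\S3.2]{Ta} therefore shows that $\mathfrak m$ kills the higher cohomology of $\Gal(\bar L/L_0)$ in $B_J/X^c$. It also kills the quotient of the invariants by $B_J(M')/X^c$. Now $X\in\mathfrak mB_J(M')$, and $\Delta$ has order prime to $p$. By the Hochschild--Serre sequence, it remains to bound the kernel and cokernel of $\tilde\gamma-1$ on $B_J(M')[1/(1-h)]/X^c$.

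The field $M'$ is the direct sum of $M^p$ and the spaces $(y^jM^p)^{1/p^l}$, for $1\le j\le p-1$ and $l\ge0$. If the projections of $M$ to the $y^jM^p$ lower valuations by at most $C$, then the projections of $M'$ to these summands lower them by at most $\sum_lC/p^l$. Up to bounded error we may thus treat each summand $P$ separately, provided the bound is uniform in $P$. Inverting $1-h$ makes sense on $B_J(P)$, because a $p$-power of $h$ lies in $B_J(M^p)$.

Put $g=\gamma^Q$. By Lemma~\ref{estimate}, on $B_J(P)$ we have
\begin{equation}\label{factor}
(\tilde\gamma-1)^Q=(1+X^Q)(g-1)+X^Q=a\,(u+\nu).
\end{equation}
Here $\nu$ is an operator that raises weights by a fixed positive amount, and $a$ and $u$ are as follows.
\[
\begin{array}{c|c|c}
P&a&u\\ \hline
M^p&X^Q&1\\
y^jM^p&X^Q&1+jw/X^Q\\
(y^jM^p)^{1/p^l},\ l\ge1&w^{1/p^l}&j+X^Q/w^{1/p^l}
\end{array}
\]
Modulo nilpotents, $1-h=(1-s_0^{p-1})(1-s_0'^{\,p-1})$. In the second row $u=(1+js_0)^Q$. In the third row $u=(j+s_0')^Q$ if $l=1$, and $u-j$ has positive weight if $l\ge2$. So in every case $u$ is invertible on $B_J(P)[1/(1-h)]/X^c$.

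Modulo $X^c$ the operator $\nu$ commutes with a large $p$-power of $h$. So it extends to the localization, and $u^{-1}\nu$ is nilpotent there. Hence $u+\nu$ is bijective. Since $X^Q/a$ has weight at least $0$, the kernel and cokernel of $(\tilde\gamma-1)^Q$ are killed by $X^Q$. The same is then true of $\tilde\gamma-1$.
\end{proof}

From now on $c$ is as in Proposition~\ref{vanish}.

\begin{corollary}\label{circles}
The natural map $H_R\to\bigoplus_{i<f}\HH^1(A_{p^i})$ is an isomorphism.
\end{corollary}

\begin{proof}
Modulo any power of $X$ we have $A_{J_i}[1/h_i]=A_{p^{i-1}}\times A_{p^i}$. Apply \eqref{mv} to $h_i$ and $1-h_i$. By Proposition~\ref{vanish} this gives
\[
\HH^*(A_{J_i})=\HH^*(A_{p^{i-1}})\oplus\HH^*(A_{p^i}).
\]
In these coordinates the last map of Lemma~\ref{resolution} is surjective on $\HH^*$. Since $\varphi$ is an isomorphism, its kernel projects isomorphically to $\bigoplus_i\HH^*(A_{p^i})$.
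\end{proof}

\section{The signed local conditions}\label{signs}

We single out a pair of rings. If $f=2$ they are $A_1$ and $A_p$. If $f=1$, put $e=(p-1)/2$ and $s=s_0$. Then $\omega^e=1$ on $G$, so $s^e$ is quasi-invariant by \eqref{varpi}, and the two rings are $A_1[1/(1\pm s^e)]$.

\begin{theorem}\label{local}
The two rings can be labelled $A^+$ and $A^-$, independently of $R$, so that the modules
\[
N^\eps_R=\ker\bigl(H_R\to\HH^1(A^\eps)\bigr)
\]
have the following properties. They are free of rank one, they are compatible with change of admissible ring, and $H_R=N^+_R\oplus N^-_R$. For every point $\chi$ we have $N^{\eps(\chi)}_{L(\chi)}=H^1_f(\chi)$. Over $\RR$ and $\RR^b$, this last property characterizes $N^\eps_R$ among the direct summands of rank one.
\end{theorem}

The proof uses the period of the formal group of $E'$. Choose the coordinate on this group whose logarithm is $\sum_{m\ge0}Z^{q^m}/\pi^m$. The group of $\pi$-division sequences is identified with the maximal ideal of $\OO_{C^\flat}$ under the formal group law. By \cite[\S4.4]{FF}, the map
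\[
x\longmapsto\mathrm{Log}(x)=\sum_{m\in\Z}\pi^{-m}[x^{q^m}]
\]
is $\OO$-linear and $G$-equivariant, with values in the completion of $W[1/\pi]$ for any Gauss norm. When $R=L(\chi)$, one of these completions maps to $\hat A_a[1/X]$. Let $x_0$ correspond to a basis $\mathbf e$ of $T_p(E')$, and put $t=\mathrm{Log}(x_0)$.

\begin{lemma}\label{kummer}
Let $R=L(\chi)$ and $A=A_a[1/h]$ with $h$ quasi-invariant. If $t$ is invertible in $\hat A[1/X]$, then $H^1_f(\chi)$ maps to zero in $\HH^1(A)$.
\end{lemma}

\begin{proof}
The coefficients are $\Q$-vector spaces. So we may restrict to an open subgroup of $G$ on which $\chi$ is trivial and $E\cong E'$, and consider only the Kummer class of a point of the formal group. Choose a $\pi$-division sequence $x$ above that point. The class is represented by $\sigma\mapsto(\sigma-1)x=\kappa(\sigma)\mathbf e$, and $(\sigma-1)\mathrm{Log}(x)=\kappa(\sigma)t$. Since $\mathbf e\otimes t^{-1}$ is invariant, this cocycle is the coboundary of $\mathbf e\otimes\mathrm{Log}(x)/t$.
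\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
For either labelling we have $H_R\cong\HH^1(A^+)\oplus\HH^1(A^-)$. If $f=2$ this is Corollary~\ref{circles}. If $f=1$ we also apply \eqref{mv} to $1\pm s^e$, noting that $A_1[1/(1-s^{p-1})]$ has no cohomology by Proposition~\ref{vanish}. Hence $H_R=N^+_R\oplus N^-_R$. This decomposition is functorial in $R$, so it commutes with base change.

Let $\chi$ be a point with $\chi(\gamma)=\zeta_{p^n}^{\,j}$, and let $\ord$ be the normalized valuation of $L(\chi)$. In $A_a[1/X]$ the $m$-th term of $t$ is a unit of weight $q^mv(x_0)/a-m\ord(\pi)$. This is a strictly convex function of $m$. So a single term dominates, and $t$ is invertible, unless
\begin{equation}\label{tie}
a=(q-1)q^mv(x_0)/\ord(\pi)\quad\text{for some }m\in\Z .
\end{equation}
In that case the terms $m$ and $m+1$ dominate. Since $H^1_f(\chi)\ne0$, Corollary~\ref{circles} and Lemma~\ref{kummer} show that the numbers \eqref{tie} are powers of $p$.

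Suppose $f=2$. Then $\ord(\pi)=(p-1)p^{n-1}$. Exactly one of $a=1$ and $a=p$ fails to satisfy \eqref{tie}, and this value alternates with the parity of $n$. We label the corresponding ring $A^{\eps(\chi)}$.

Suppose $f=1$. Then $\ord(\pi)=ep^{n-1}$, and \eqref{tie} holds for $a=1$ with $m-n$ independent of $\chi$. So $x_1=x_0^{p^{m-n+1}}$ is independent of $\chi$, and $x_1^{p-1}\sim\beta_1\varpi^e$ for a constant $\beta_1$. Both $x_1^{p-1}$ and $\varpi^e$ are $G$-invariant up to $\sim$, so $\beta_1\in\F_p^\times$. Up to principal units, $\pi$ equals $\beta_2(\zeta_p-1)^e$ with $\beta_2\in\F_p^\times$, and $X^{p^{n-1}}$ equals $j(\zeta_p-1)$. Put $\beta=\beta_1/\beta_2$. Modulo elements that are nilpotent modulo $X$, the quotient of $t$ by its $m$-th term is
\[
1+[x_1^{(p-1)p^{n-1}}]/\pi\ \equiv\ \bigl(1+\eps(\chi)[\beta]s^e\bigr)^{p^{n-1}} .
\]
Thus $t$ becomes invertible when $h=1+\eps(\chi)[\beta]s^e$ is inverted. If $\beta\ne\pm1$, then $h$ and $1-s^{p-1}$ generate the unit ideal. By \eqref{mv} and Proposition~\ref{vanish}, $\HH^1(A_1)$ would then inject into $\HH^1(A_1[1/h])$, contradicting Lemma~\ref{kummer}. So $\beta=\pm1$, and we put $A^\eps=A_1[1/(1+\eps\beta s^e)]$.

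In both cases Lemma~\ref{kummer} gives $H^1_f(\chi)\subset N^{\eps(\chi)}_{L(\chi)}$. Both signs occur, so both projective modules $N^\pm_\RR$ have positive rank. Hence both have rank one, and the inclusion is an equality. They are free by Lemma~\ref{rings}(i). Finally, if a class $z$ specializes into $H^1_f(\chi)$ at every point of sign $\eps$, then its component in $N^{-\eps}$ is zero by Lemma~\ref{rings}(iv). This gives the characterization.
\end{proof}

\section{The reduction of the elliptic unit}\label{modp}

This section contains the two halves of step (c). The first is global and the second is local.

\begin{proposition}\label{sinnott}
$\xi\notin\pi U$.
\end{proposition}

\begin{proof}
Let $\fg$ be the prime-to-$p$ part of the conductor of $\psi$, and choose an ideal $\fa\ne\OO_K$ prime to $6p\fg$. Let $\theta$ be the normalized function on $E'$ with divisor $\mathrm N\fa\cdot(0)-E'[\fa]$, as in \cite[\S15.4]{Ka}. Let $S$ generate $E'[\fg]$, and let $P_n$ be generators of $E'[\pp^n]$ with $\pi P_{n+1}=P_n$. The values $\theta(P_n+\pi^{-n}S)$ form a norm-compatible system $\mathbf u$ of elliptic $p$-units in the ray class fields $K(\fg\pp^n)$. Its image in $U$ lies in $\Lambda\xi$.

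We have
\[
\Gal(K(\fg\pp^\infty)/K_\infty)=\bigl((\OO_K/\fg)^\times\times\bmu_{q-1}\bigr)/\OO_K^\times .
\]
The conjugates $\sigma\mathbf u$ under this group are obtained by replacing $(S,P_n)$ by $(aS,\zeta P_n)$. Here $a$ runs over $(\OO_K/\fg)^\times$ and $\zeta$ over representatives of $\bmu_{q-1}/\OO_K^\times$.

By local duality, $U$ is the Iwasawa cohomology of $\Hom_\OO(T,\OO)(1)$ over $K_{\infty,p}$. The image of $\mathbf u$ is the corestriction of its twisted Kummer class. Suppose $\xi\in\pi U$. Reducing modulo $\pi$ and restricting to the tower $L(E'[\fg\pp^\infty])$, we find that $\sum_\sigma\sigma\mathbf u\otimes\bar\rho(\sigma)^{-1}=0$ in the multiplicative group of its field of norms, tensored with $k$.

Let $\bar E$ be the reduction of $E'$ over $\bar k$, with formal parameter $Z$. Coleman's theory \cite[I.2]{dS} embeds this field of norms in $\bar k((Z))$, and takes the conjugates of $\mathbf u$ to the series $\bar\theta([\zeta]Z+aS)$. Taking logarithmic derivatives with respect to an invariant differential gives
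\begin{equation}\label{relation}
\sum_\zeta\Phi_\zeta([\zeta]Z)=0 .
\end{equation}
Each $\Phi_\zeta$ is a combination, with nonzero coefficients, of the translates by the $aS$ of the logarithmic derivative of $\bar\theta$. That derivative has poles at the nonzero points of $\bar E[\fa]$ and none outside $\bar E[\fa]$. The poles of different translates are disjoint, so $\Phi_\zeta$ is a nonconstant rational function on $\bar E$.

Let $\beta_1,\dots,\beta_r$ be an $\OO_K$-basis of $\OO_K[\bmu_{q-1}]\subset\OO$. We claim that the formal curve $Z\mapsto([\beta_1]Z,\dots,[\beta_r]Z)$ is Zariski dense in $\bar E^r$. It is a formal subgroup, so its closure is an abelian subvariety. If the closure were proper, we would have $\sum\phi_i\beta_i=0$ on the formal group, for some $\phi_i\in\End(\bar E)$ not all zero. Write $\End(\bar E)\otimes\Q=K\oplus\iota K$. The endomorphism algebra of the formal group is then $L\oplus\iota L$. So the $\beta_i$ would be linearly dependent over $K$, which proves the claim.

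Expressing $\zeta$ in the basis $\beta_i$ defines a homomorphism $l_\zeta:\bar E^r\to\bar E$. By the claim, \eqref{relation} gives $\sum_\zeta\Phi_\zeta\circ l_\zeta=0$ on $\bar E^r$. No two of the $l_\zeta$ are proportional over $K$, so any two of them define a surjection onto $\bar E^2$. Hence the polar divisors of the terms are nonempty and have no common components. This is a contradiction.
\end{proof}

\begin{proposition}\label{rigid}
If $u\in U$ and $u\notin\pi U$, then $u(N^\eps_\RR)\not\subset\pi\RR$ for either sign $\eps$.
\end{proposition}

We first turn $u$ into a function on $M_\infty=\bigcup M_m$. Fix a basis $\mathbf e$ of $T/\pi T$, and identify $k$ with $\pi^{-1}\OO/\OO$. For $x\in M_\infty$ solve
\[
b^q-b=\sum_{\tau\in\Delta}\bar\rho(\tau)\,\tau x,
\]
and let $\kappa_x$ be the homomorphism $\sigma\mapsto(\sigma b-b)\mathbf e$ on $\Gal(\bar L/\KK_p)$. By Artin--Schreier theory, $x\mapsto\kappa_x$ is a $k$-linear surjection onto
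\[
H^1(\KK_p,T/\pi T)^\Delta=H^1(K_{\infty,p},T/\pi T)=(U/\pi U)^\vee .
\]
So $\Psi(x)=\Tr_{k/\F_p}\langle\kappa_x,u\rangle$ is a nonzero additive function. It satisfies $\Psi(x^q)=\Psi(x)$, and $\Psi(x)=0$ when $v(x)>0$.

\begin{lemma}\label{kill}
Suppose $u(N^\eps_\RR)\subset\pi\RR$. Then there are $i<f$ and $1\le j\le p-1$ such that $\Psi$ vanishes on $(y^jM_m^p)^{p^i}$ for every $m$.
\end{lemma}

\begin{proof}
If $f=2$, take $j=1$ and define $i$ by $A^\eps=A_{p^{1-i}}$. If $f=1$, take $i=0$ and choose $j$ so that $A^\eps=A_1[1/(1-(-js)^e)]$.

Fix $m$, put $P=(y^jM_m^p)^{p^i}$, and let $x\in P$. By Lemma~\ref{estimate}(ii) and \eqref{varpi}, for large $n$ the operator $\gamma^{p^n}-1$ is bijective on $P$ and raises valuations by exactly $p^{n+i}$. So $x_l=(\gamma^{-1}-1)^{-l}x$ is defined for all $l\in\Z$, and
\[
v(x_l)=-lp^i+O(1).
\]
Let $\mathcal M$ be the $k((X))$-module of formal series $\sum_{l\in\Z}a_lX^l$ over $C^\flat$ with $a_l\to0$ as $l\to-\infty$. The series $\hat x=\sum x_lX^l$ lies in $\mathcal M$. It is fixed by $\tilde\gamma$, because $\gamma x_l+\gamma x_{l-1}=x_l$.

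Let $\Gamma'_m$ be the cyclic group of order $p^m$ generated by $\gamma'$. The group ring $R=k((X))[\Gamma'_m]$ is admissible, with $R^+=k[[X]][Y/X^c]$. Let $\Tr$ denote the sum over $\Delta\times\Gamma'_m$. Then $\Tr(\mathbf e\otimes\hat x)$ is a $G$-invariant element of $T\otimes\mathcal M[\Gamma_m']$. Solve
\[
\varphi b-b=\Tr(\mathbf e\otimes\hat x)
\]
coefficient by coefficient, taking the root of positive valuation whenever there is one. The coefficient of $X^l$ in $b$ has valuation at least $-lp^i-O(1)$ for $l<0$, and at least $-lp^i/q-O(1)$ for $l\ge0$. Hence
\[
b\in T\otimes\hat A_a[1/X]\qquad\text{for }p^i/q<a<p^i .
\]
The cocycle $z(\sigma)=(\sigma-1)b$ is fixed by $\varphi$. So it takes values in $T\otimes R$, and it defines a class $z\in H_R$.

We claim that $z\in N^\eps_R$. Suppose $f=2$. For $i=1$ the element $b$ trivializes $z$ over $A_1$, and for $i=0$ the element $\varphi b$ trivializes it over $A_p$.

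Suppose $f=1$, and put $\hat x_-=\sum_{l<0}x_lX^l$. The series $b'=b+\Tr(\mathbf e\otimes\hat x_-)$ agrees with $b$ in degrees $l\ge0$ and with $\varphi b$ in degrees $l<0$. So it lies in $T\otimes\hat A_1[1/X]$. Also $(\tilde\gamma-1)\hat x_-=\gamma x_{-1}\in P$. For large $n$, as in \eqref{factor}, we have
\[
(\tilde\gamma-1)^{p^n}=X^{p^n}(1+jw_n/X^{p^n}+\nu)\quad\text{on }B_{[1,1]}(P),
\]
where $\nu$ raises weights. The element $1+jw_n/X^{p^n}$ divides $h=1-(-jw_n/X^{p^n})^e$. So $\tilde\gamma-1$ is bijective on $B_{[1,1]}(P)[1/h]^\wedge[1/X]$. By \eqref{varpi}, $h$ is a power of $1-(-js)^e$ modulo nilpotents, so this module maps to $\hat A^\eps[1/X]$. Put $x'=(\tilde\gamma-1)^{-1}\gamma x_{-1}$. The coboundary of $b'-\Tr(\mathbf e\otimes x')$ agrees with $z$ on $\Gal(\bar L/F^0_{\infty,p})$ and on a lift of $\gamma$. By continuity it equals $z$. This proves the claim.

Since $\pi=0$ in $R$, the hypothesis now gives $u(z)=0$. Apply \eqref{pair} to $D=R/Xk[[X]][\Gamma_m']$, with $\ell$ the coefficient of $X^0$ and of the identity of $\Gamma_m'$. By construction $\ell\circ z=\kappa_x$. Hence $\Psi(x)=0$.
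\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Suppose the assertion fails, and take $i,j$ as in Lemma~\ref{kill}. The function $x\mapsto\Psi(x^{p^i})$ is nonzero and has the other properties listed for $\Psi$. Replacing $\Psi$ by it, we may assume that $\Psi(y^jM_m^p)=0$ for all $m$.

On $M_m$ we can write $\Psi(x)=\Tr\Res(x\phi_m)$ for a unique differential form $\phi_m$, where the trace goes from the residue field to $\F_p$. Take $m$ large enough that $\phi_m\ne0$. Let $\mathcal C$ be the Cartier operator. The identity $\Psi(x^q)=\Psi(x)$ says that $\mathcal C^f\phi_m=\phi_m$.

Write $\phi_m=a\eta$ with $a=\sum_{l=0}^{p-1}y^la_l^p$. Then $\mathcal C\phi_m=a_0\eta$, and the vanishing on $y^jM_m^p$ says that $a_{p-j}=0$. The derivation $\partial x=dx/\eta$ acts on $y^lM_m^p$ by $l$, and it lowers valuations by at most $o_m(\eta)$. We have
\[
a_0^p=\prod_{l\ne0,\,p-j}(1-\partial/l)\,a ,
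\]
with $p-2$ factors. So $p\,v(a_0)\ge o_m(\phi_m)-(p-1)o_m(\eta)$, that is,
\[
o_m(\mathcal C\phi_m)\ge\bigl(o_m(\phi_m)+o_m(\eta)\bigr)/p .
\]
Every form $\phi$ satisfies $o_m(\mathcal C\phi)\ge o_m(\phi)/p$. Using $\mathcal C^f\phi_m=\phi_m$, we conclude that
\[
o_m(\phi_m)\ge o_m(\eta)/(q-1).
\]

Up to a bounded term, $o_m(\eta)$ is the valuation of the different of $M_m/M$. This tends to infinity by the conductor--discriminant formula, because $M_\infty/M$ is a totally ramified $\Z_p$-extension. So for any $x\in M_\infty$, the form $x\phi_m$ has no pole when $m$ is large. Thus $\Psi=0$, a contradiction.
\end{proof}

\begin{corollary}\label{sharp}
If $h\in H$ specializes into $H^1_f(\chi)$ at every point $\chi$ of $\RR$ of sign $\eps$, then $h=0$.
\end{corollary}

\begin{proof}
If $h\ne0$ we may assume $h\notin\pi H$. By Lemma~\ref{rings}(iv) we have $h\in N^\eps_\RR$. So $h^*$ kills $N^\eps_\RR$, contrary to Proposition~\ref{rigid}.
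\end{proof}

\section{The $p$-adic $L$-functions and the main conjecture}\label{main}

Let $d^\eps$ be a basis of $N^\eps=N^\eps_\RR$, and define
\[
\LL^\eps=\xi(d^\eps)\in\RR,\qquad S^\eps=S(N^\eps).
\]
Let $\mu^\eps(F^b_\infty)\le\infty$ be the exponent of $\pi$ in the image of $\LL^\eps$ in $\RR^b$.

This number has an intrinsic description. At a point $\chi$ of sign $\eps$, the vector $d^\eps$ differs by a bounded power of $X$, up to a unit, from a generator $d_\chi$ of $H^1_f(\chi)\cap H_{\OO[\chi]}$. By Lemma~\ref{rings}(iii), $\mu^\eps(F_\infty^b)$ is the limit of $\ord_\pi\xi(d_\chi)$ over the characters of $\Gal(F^b_\infty/K)$ of sign $\eps$. So the pair $\mu^\pm(F_\infty)$ depends only on the $\Z_p$-extension $F_\infty$. When $p$ is ramified, a change of $\gamma$ may interchange its two members.

\begin{theorem}\label{mainthm}
The theorem of the introduction holds with these $N^\eps$, $\LL^\eps$, $S^\eps$ and $\mu^\eps$. Moreover $\Fitt_RS(N^\eps_R)=\LL^\eps R$ for every admissible ring $R$, and in particular for every $\RR^b$.
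\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{local}. The formula in (ii) follows from (i) and Theorem~\ref{known}(ii), and the uniqueness from Lemma~\ref{rings}(iv). The resolvent is nonzero because $d^\eps$ specializes to a basis of $H^1_f(\chi)$.

Propositions~\ref{sinnott} and~\ref{rigid} show that $\pi\nmid\LL^\eps$. By Lemma~\ref{rings}(ii), $\mu^\eps(F^b_\infty)=0$ for all but finitely many $b$. Finitely many rings $\RR$ account for all the $\Z_p$-extensions of $K$, so (iv) follows.

By Proposition~\ref{fitting}, $S^\eps$ is presented by a square matrix whose determinant is a unit times $\LL^\eps\ne0$. Since $\RR$ is a unique factorization domain, this gives (iii). The last assertion follows by base change.
\end{proof}

\begin{remark}\label{compare}
Suppose that $E$ is defined over $\Q$ with good reduction at $p$, and that $F^0_\infty$ is cyclotomic. Kobayashi's local conditions give direct summands $N^\pm_{\rm Ko}\subset H_{\OO[[X]]}$ of rank one \cite[Proposition 4.4]{PR}. By their definition they specialize to $H^1_f(\chi)$ at the nontrivial characters of the corresponding sign. By Theorem~\ref{local} they generate $N^\pm_{\RR^0}$.

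Theorem 7.2 of \cite{PR} shows that the two ideals $\xi(N^\pm_{\rm Ko})$ are generated by Pollack's two functions. Thus our $\LL^\pm$ restrict to those functions up to units of $\RR^0$, and our $\mu^\pm$ are their $\mu$-invariants. The main theorem of \cite{PR} is the case $N=N^\pm_{\rm Ko}$ of Proposition~\ref{fitting}.

For the same curves the exceptional set in (iv) is not empty. The sign of the functional equation forces one of $\LL^\pm$ to vanish on the anticyclotomic line \cite{Ru1}.
\end{remark}

\section{Applications}\label{appl}

We end with two statements about Selmer groups in which the rings $\RR$ no longer serve as coefficients. The first involves every character of finite order, including the finitely many omitted above. It has the shape of Kurihara's conjecture for the cyclotomic tower \cite{Ku}, \cite{KK}.

\begin{theorem}\label{finite}
Let $F$ be a finite extension of $K$ in $K_\infty$. For $x\in E(F_p)$ there is an element $\Theta_x\in\OO[\Gal(F/K)]$ with
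\[
\chi(\Theta_x)=\frac{L(\bar\psi\chi^{-1},1)}{\Omega}\sum_{\sigma\in\Gal(F/K)}\chi(\sigma)\lambda_E(x^\sigma)
\]
for every character $\chi$ of $\Gal(F/K)$. These elements form the Fitting ideal of the dual of the classical Selmer group $\Sel_{p^\infty}(E/F)$.
\end{theorem}

\begin{proof}
Put $R=\OO[\Gal(F/K)]$, and let $N\subset H_R$ be the image of $E(F_p)$. The quotient $H_R/N$ is torsion-free, and $N$ spans a line at each character. Hence $N\wedge N=0$, and $N^*$ is the annihilator of $N$. It follows that $S(N)=\Sel_{p^\infty}(E/F)^\vee$. Now take $\Theta_x=\xi(x)$, and apply Proposition~\ref{fitting} and Theorem~\ref{known}(ii).
\end{proof}

The proof also shows that at a point $\chi$ of sign $\eps$, the module $S^\eps$ specializes to $\Sel_{p^\infty}(E/F)^\vee\otimes_RL(\chi)$. So the signed modules interpolate the classical Selmer groups.

Next let $F_\infty$ be any $\Z_p$-extension of $K$, and choose $\gamma,\gamma'$ with $F_\infty=F^0_\infty$. Put $\Lambda_F=\OO[[X]]$. The module
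\[
\bar N^\eps=N^\eps_{k((X))}\cap H_{k[[X]]}
\]
is a direct summand of rank one. Lift it to any direct summand $N\subset H_{\Lambda_F}$ of rank one. In the situation of Remark~\ref{compare}, $N^\eps_{\rm Ko}$ is such a lift. Let $\Sel_N(E/F_\infty)$ be the group of classes in $H^1(G_\Sigma,T\otimes\Lambda_F^\vee)$ whose localization at $p$ lies in $N\otimes\Lambda_F^\vee$.

\begin{theorem}
For all but finitely many $\Z_p$-extensions $F_\infty$ of $K$, and for both signs, the number
\[
\lambda^\eps=\dim_k k[[X]]/\xi(\bar N^\eps)
\]
is finite, and $\Sel_N(E/F_\infty)\cong(L/\OO)^{\lambda^\eps}$ for every lift $N$.
\end{theorem}

\begin{proof}
By Theorem~\ref{mainthm} we may assume that $\mu^\eps(F_\infty)=0$, that is, $\xi(\bar N^\eps)\ne0$. The dual of $\Sel_N(E/F_\infty)$ is $S(N)$. By Proposition~\ref{fitting} it is the cokernel of a square matrix over $\Lambda_F$ whose determinant generates $\xi(N)$. Modulo $\pi$ this matrix is injective, with cokernel of dimension $\lambda^\eps$. Hence $S(N)$ is a free $\OO$-module of rank $\lambda^\eps$.
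\end{proof}

\end{document}
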